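\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\PCA}[1]{\Pi^1_{#1}\text{-}\mathrm{CA}_0}

\title{Well-foundedness of Taranovsky's main ordinal notation system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Taranovsky's main ordinal notation system is well-founded, at each finite order and as a whole. The proof uses closed sets of cuts of the term ordering. It can be carried out in $\PCA2$, and already in $\PCA1$ with a single $\beta_2$-model. As a corollary, the order type of the system is less than the proof-theoretic ordinal of $\PCA2$. This refutes the conjecture that the system reaches second order arithmetic.
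\end{abstract}

\section{Introduction}

Dmytro Taranovsky \cite{T} introduced a family of recursive term orderings as candidates for very strong ordinal notation systems. The central member of the family, his \emph{main system}, has an unusually short definition. Terms are formed from two constants and one binary symbol, and they are compared lexicographically. A term belongs to the $n$th system $\T_n$ if it satisfies a normal form condition called \emph{$n$-built from below}. The systems $\T_n$ combine into one ordering $\T$. This ordering was proposed as a notation system for full second order arithmetic, and considerably greater strength is entertained in \cite{T}.

The proposal raises two questions. Is $\T$ well-founded, and if so, is it as strong as conjectured? The system $\T_1$ is a familiar presentation of the Bachmann--Howard ordinal. In \cite{T} well-foundedness is proved for some weakened versions of the stronger systems. We know of no earlier proof for $\T_n$ with $n\ge2$, and of no upper bound on the strength of these systems. The corresponding question for another strong lexicographic system, the Bashicu matrix system, was answered by Hunter \cite{H} by means of stable ordinals.

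Our approach has a parallel in Carlson's patterns of resemblance \cite{C01}, which describe ordinals by finite configurations of elementary substructures. Wilken \cite{W} showed that every respecting forest of order $2$ has an \emph{isominimal} realization, that is, one which is pointwise minimal among its covers. His proof isolates a notion of closedness, gives minimization steps that preserve it, and arrives at a realization that cannot be lowered further. Our proof has a similar outline, although we use no theorem of \cite{W}. In that paper minimal objects exist because the ordinals are well-founded. Here well-foundedness is the thing to be proved, so we minimize over \emph{cuts}, the final segments of $\T$ that have no least element.

Every cut has a derivative, obtained by passing to suitable subterms. We call a nonempty set of cuts closed if it is closed under derivatives and infima. The normal form condition bounds the number of successive maxima along chains of subterms. From this bound we deduce that every closed set has a closed subset lying strictly below one of its members. On the other hand, if there is a cut at all, then there is an isominimal closed set, and such a set cannot be lowered. Hence there are no cuts. The argument is indebted to the minimal bad sequences of Nash-Williams \cite{NW} and to Birkhoff's minimal invariant sets \cite{Bi}.

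Finding the isominimal set requires only one elementary substructure, namely a countable $\beta_2$-model. It follows that $\PCA2$ proves the well-foundedness of $\T$. Thus the first question has a positive answer and the second a negative one. Our results concern the main system as defined in Section \ref{prelimsec}. We make no claim about the variants in \cite{T} that use other normal form conditions.

\section{Preliminaries}\label{prelimsec}

For subsystems of second order arithmetic we refer to Simpson \cite{S}. The definitions that we need from \cite{T} are reproduced in full.

\subsection{The systems $\T_n$}

Let $\Tm$ be the set of terms generated from the constants $0$ and $\Om$ by a binary symbol $C$. A term $t$ is written in postfix form as the word $w(t)$, where
\[w(0)=0,\qquad w(\Om)=\Om,\qquad w(C(a,b))=w(b)\,w(a)\,C.\]
Terms are ordered by the lexicographic order of these words. The letters are ordered by $C<0<\Om$, and a word is greater than its proper initial segments.

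Every term has a unique representation
\[\langle e;a_1,\ldots,a_k\rangle:=C(a_k,C(a_{k-1},\ldots C(a_1,e)\ldots)),\qquad e\in\{0,\Om\},\ k\ge0.\]
We call $e$ its \emph{base}, the $a_i$ its \emph{arguments}, and the terms $\langle e;a_1,\ldots,a_j\rangle$ with $j\le k$ its \emph{prefixes}. If $w(a)$ is a proper initial segment of $w(a')$, then the next letter of $w(a')$ is a constant, as one sees by counting constants against letters $C$. Hence the order of terms is the lexicographic order of the tuples $(e,a_1,\ldots,a_k)$. In particular $b<C(a,b)$. Every term counts as a subterm of itself.

\begin{defi}[\cite{T}]\label{tndefi}
A term $a$ is \emph{$0$-built from below from ${<}c$} if $a<c$. It is \emph{$(k+1)$-built from below from ${<}c$} if every occurrence in $a$ of a subterm greater than $a$ lies within an occurrence of a subterm that is $k$-built from below from ${<}c$.

For $n\ge1$ the set $\T_n\subseteq\Tm$ contains $0$ and $\Om$, and it contains $C(a,b)$ if and only if
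\begin{enumerate}
\item $a,b\in\T_n$,
\item $b$ is a constant, or $b=C(c,d)$ with $a\le c$, and
\item $a$ is $n$-built from below from ${<}C(a,b)$.
\end{enumerate}
\end{defi}

By clauses 1 and 2, the set $\T_n$ is closed under subterms and the arguments of its members are weakly decreasing. These clauses alone allow the descending sequence $\Om>C(\Om,0)>C(C(\Om,0),0)>\cdots$. The next lemma extracts what we need from clause 3.

\begin{defi}\label{pathdefi}
The \emph{immediate subterms} of $C(a,b)$ are $a$ and $b$. Constants have none. A \emph{path} of length $m\ge0$ is a sequence $t_0,\ldots,t_m$ in which each $t_{i+1}$ is an immediate subterm of $t_i$. A term $t_i$ with $i\ge1$ is a \emph{record} of the path if $t_i>t_j$ for all $j<i$.
\end{defi}

\begin{lem}\label{recordlem}
A path that starts at $t\in\T_n$ and consists of terms $\ge t$ has at most $n$ records.
\end{lem}
\begin{proof}
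We first show by induction on $k$: if $a$ is $k$-built from below from ${<}c$, then every path from $a$ that consists of terms $\ge c$ has fewer than $k$ records. For $k=0$ there is no such path.

Let $a$ be $(k+1)$-built from below from ${<}c$, and let $a=s_0,\ldots,s_m$ be such a path with first record $s_i$. As $s_i>a$, some $s_j$ with $j\le i$ is $k$-built from below from ${<}c$. Every record after $s_i$ is also a record of $s_j,\ldots,s_m$. By the induction hypothesis there are fewer than $k$ of these, so the whole path has at most $k$ records.

Now consider a path of positive length as in the lemma, with $t=C(a,b)$. Its second term is $a$, because $b<t$. By clause 3 and the above, it has fewer than $n$ records after $a$.
\end{proof}

\begin{lem}\label{climblem}
Suppose that a path of terms $\ge t$ leads from $u\in\T_n$ to a term $v>u$. Then a path of terms $\ge t$ leads from $v$ to a term with base $\Om$.
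\end{lem}
\begin{proof}
We argue by induction on the length of the term $u$. We may assume that $v$ has base $0$. Then so does $u$, say $u=\langle0;a_1,\ldots,a_k\rangle$ and $v=\langle0;c_1,\ldots,c_l\rangle$.

Since $v>u$, the term $v$ is not a prefix of $u$. So the path enters some argument $a_i$. Then $a_i\ge t$, and $v$ is a subterm of $a_i$. In particular $a_i$ is not an argument of $v$. As $v>u$, the two lists of arguments first differ at some $j\le i$, and
\[c_j>a_j\ge a_i\ge t.\]
The prefixes of $v$ with at least $j$ arguments are greater than $u$. Hence a path of terms $\ge t$ leads from $v$ to $c_j$, and therefore also from $a_i$ to $c_j$. Apply the induction hypothesis to $a_i$ and $c_j$.
\end{proof}

\subsection{The combined system}

An \emph{extended term} is built by $C$ from constants $0,\Om_1,\Om_2,\ldots$ and has no subterm of the form $C(\Om_{i+1},0)$. Its \emph{index} $\ind(t)$ is the least $n\ge1$ such that no $\Om_i$ with $i>n$ occurs in $t$. For $n\ge\ind(t)$ we obtain $t^{[n]}\in\Tm$ by replacing $\Om_i$ with $C(\Om_{i+1},0)$, repeatedly for $i<n$, and then writing $\Om$ for $\Om_n$. This is a bijection between the extended terms of index at most $n$ and $\Tm$.

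Extended terms are compared by way of these translations. The choice of $n$ does not matter. Indeed, passing from $n$ to $n+1$ replaces the letter $\Om$ by the word $0\Om C$. This preserves the lexicographic order, since no resulting block begins with $\Om$.

\begin{defi}[\cite{T}]
The \emph{combined system} $\T$ is the ordered set of extended terms $t$ such that $t^{[n]}\in\T_n$ for some $n\ge\ind(t)$.
\end{defi}

According to \cite{T}, the choice of $n$ is immaterial here as well. We do not need this fact. The set $\T$ is closed under subterms, and it contains an isomorphic copy of each $\T_n$. We apply Definition \ref{pathdefi} to extended terms, with the $\Om_i$ treated as constants. Translations map paths to paths.

The \emph{argument list} of $0$ is empty, and that of $\Om_i$ is $(\Om_{i+1})$. The argument list of $C(a,b)$ is that of $b$ followed by $a$. We write $t=\langle a_1,\ldots,a_k\rangle$. The \emph{base} of $t$ is the constant reached by repeatedly passing from $C(a,b)$ to $b$. For $n\ge\ind(t)$ we have
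\[t^{[n]}=\begin{cases}
\langle\Om;a_2^{[n]},\ldots,a_k^{[n]}\rangle&\text{if $t$ has base $\Om_n$,}\\
\langle0;a_1^{[n]},\ldots,a_k^{[n]}\rangle&\text{otherwise.}
\end{cases}\]
Let the \emph{level} $\lev(t)$ be the greatest $i$ with $\Om_i\le t$, or $0$ if $t<\Om_1$. The displayed formula yields the following facts.
\begin{itemize}
\item[(F1)] We have $t<\Om_{\ind(t)+1}$, so $\lev(t)\le\ind(t)$. All arguments of $t$ are subterms of $t$, except for the first argument $\Om_{i+1}$ of a term with base $\Om_i$.
\item[(F2)] Extended terms are ordered lexicographically by their argument lists. For $t\in\T$ the list is weakly decreasing.
\item[(F3)] For $i\ge1$ and $k\ge1$ we have $\langle a_1,\ldots,a_k\rangle\ge\Om_i$ if and only if $a_1\ge\Om_{i+1}$. Hence $\lev(a_1)\le\lev(\langle a_1,\ldots,a_k\rangle)+1$.
\end{itemize}

\subsection{Ascents and their weights}

\begin{defi}
An \emph{ascent} is a path in $\T$ whose first term is its least term and whose last term is its greatest term.
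\end{defi}

\begin{lem}\label{levellem}
An ascent that ends in $\rho$ has at most $\lev(\rho)$ records.
\end{lem}
\begin{proof}
Let the ascent start at $t$ and have $r\ge1$ records. Choose $n$ with $t^{[n]}\in\T_n$ and translate the path into $\T_n$. Give each element of $\Tm$ the level of the extended term that it translates. The terms with base $\Om$ are then those of the maximal level $n$. By (F3) and clause 2, the level increases by at most one in each step of a path in $\T_n$.

By Lemma \ref{climblem} we can prolong the path to a term of level $n$, using only terms $\ge t^{[n]}$. The prolongation has a record at each of the levels $\lev(\rho)+1,\ldots,n$. Lemma \ref{recordlem} gives $r+n-\lev(\rho)\le n$.
\end{proof}

\begin{defi}
For $\rho\in\T$ let $\nu(\rho)$ be the least index of an extended term $p\ge\rho$ with $\lev(p)=\lev(\rho)$. The \emph{weight} of an ascent $\pi$ with $r$ records and last term $\rho$ is
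\[\wt(\pi):=\bigl(\lev(\rho)-r,\ \nu(\rho)-\lev(\rho)\bigr).\]
By Lemma \ref{levellem} and (F1), weights lie in $\omega\times\omega$. We order this set lexicographically.
\end{defi}

\begin{lem}\label{weightlem}
\begin{enumerate}
\item If an ascent $\pi'$ properly extends an ascent $\pi$, then $\wt(\pi')<\wt(\pi)$.
\item For each $p\in\T$, the ascents that end in a term $\rho\le p$ with $\lev(\rho)=\lev(p)$ have only finitely many weights.
\end{enumerate}
\end{lem}
\begin{proof}
In part 2, both coordinates are at most $\ind(p)$.

For part 1 we may assume that $\pi'$ has exactly one more record than $\pi$. Let $\rho<\rho'$ be the last terms of the two ascents, and put $\ell:=\lev(\rho)$. The term $u$ that precedes $\rho'$ on $\pi'$ satisfies $u\le\rho$. So $\rho'$ is the last argument of $u$, and $\lev(\rho')\in\{\ell,\ell+1\}$ by (F2) and (F3). If $\lev(\rho')=\ell$, then the first coordinate decreases.

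Suppose that $\lev(\rho')=\ell+1$, so that the first coordinate is unchanged. Choose $p=\langle p_1,p_2,\ldots\rangle\ge\rho$ of level $\ell$ and index $n:=\nu(\rho)$. From $u\le p$ we get $\rho'\le p_1$, and hence $\lev(p_1)=\ell+1$.
\\[2mm]
{\bf Case 1:} $\ell<n$. By (F1), $p_1$ is a subterm of $p$ or equals $\Om_{\ell+1}$. So $\nu(\rho')\le\ind(p_1)\le n$, and the second coordinate decreases.
\\[2mm]
{\bf Case 2:} $\ell=n$. By (F1) we have $p_1=\Om_{n+1}$, and $p_2<\Om_{n+1}$ if $p_2$ exists. All arguments of $u$ are at least $\rho'\ge\Om_{n+1}$. Since $u\le p$, it follows that $u=\langle\Om_{n+1}\rangle=\Om_n$. This is impossible, as constants have no immediate subterms.
\end{proof}

\section{Cuts and closed sets of cuts}\label{closedsec}

Throughout this section, terms are elements of $\T$.

\begin{defi}
A \emph{cut} is a nonempty final segment $\ga$ of $\T$ without a least element. For a term $s$ we write $\ga<s$ if $s\in\ga$, and $s<\ga$ otherwise. For cuts we write $\ga\le\de$ if $\de\subseteq\ga$. For $p>\ga$ we put
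\[(\ga,p]:=\{s\in\T\mid\ga<s\le p\}.\]
\end{defi}

Terms and cuts together are linearly ordered, and between any two distinct cuts there is a term. A nonempty set of cuts has an infimum, namely its union, and this is again a cut. The ordering $\T$ is well-founded if and only if it has no cuts.

\begin{defi}[Derivative]
Let $\ga$ be a cut. A term $s>\ga$ is \emph{reduced} if it is less than every constant in $\ga$ and has the form $C(a,b)$ with $b<\ga$. In this case we write $s^*:=a$. The \emph{derivative} of $\ga$ is
\[\ga':=\{u\in\T\mid u\ge s^*\text{ for some reduced }s\}.\]
\end{defi}

\begin{lem}\label{derivlem}
The derivative $\ga'$ is a cut. For every $q>\ga'$ there is $p>\ga$ with the following property: each $s\in(\ga,p]$ starts a path of positive length that ends in $(\ga',q]$ and whose earlier terms lie in $(\ga,s]$.
\end{lem}
\begin{proof}
The constants are well-ordered and $\ga$ has no least element. So all sufficiently small $s>\ga$ are less than every constant in $\ga$. Starting from such an $s$, pass from $C(a,b)$ to $b$ as long as $b>\ga$. This is a path in $(\ga,s]$ that ends in a reduced term $\hat s$. In particular reduced terms exist, and there is no least one.

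Let $s=\langle a_1,\ldots,a_k\rangle$ and $t=\langle c_1,\ldots,c_l\rangle$ be reduced with $s<t$. Then
\[\langle c_1,\ldots,c_{l-1}\rangle<\ga<s<\langle c_1,\ldots,c_l\rangle.\]
By (F2) this forces $k\ge l$ and $a_l<c_l$. Hence $s^*=a_k\le a_l<c_l=t^*$. So $s\mapsto s^*$ is strictly increasing on reduced terms, and $\ga'$ is a cut.

Given $q>\ga'$, choose a reduced $p$ with $p^*\le q$. For $s\in(\ga,p]$ take the above path to $\hat s$ and append $\hat s^*$. We have $\ga'<\hat s^*\le p^*\le q$.
\end{proof}

\begin{defi}[Closedness]
A set $K$ of cuts is \emph{closed} if it is nonempty, contains $\ga'$ for each $\ga\in K$, and contains the infimum of each sequence of its members. It \emph{lies below} a term or cut $x$ if $\ga<x$ for all $\ga\in K$.
\end{defi}

Since $\T$ is countable, the infimum of a closed set is the infimum of a sequence of its members. Hence every closed set has a least element. The following theorem is the minimization step of our argument.

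\begin{theo}\label{lowertheo}
For every closed set $K$ there are a cut $\de\in K$ and a closed set $K^*\subseteq K$ that lies below $\de$.
\end{theo}
\begin{proof}
Let $\xi:=\min K$. Call a term $t>\xi$ \emph{initial} if it has no subterm $s$ with $\xi<s<t$. Every interval $(\xi,p]$ contains an initial term, for instance any of its shortest members. A \emph{$\xi$-ascent} is a path that starts at an initial term, consists of terms $>\xi$, and ends in its greatest term. Every $\xi$-ascent is an ascent.

Say that $\ga\in K$ \emph{attains} $v\in\omega\times\omega$ if for every $p>\ga$ some $\xi$-ascent of weight at most $v$ ends in $(\ga,p]$.

For any cut $\ga$, choose $p>\ga$ of least possible level. By part 2 of Lemma \ref{weightlem}, the ascents that end in $(\ga,p]$ have only finitely many weights. Applying this to $\xi$ and to paths of length $0$, we see that $\xi$ attains some value. Let $v_0$ be the least value attained by a member of $K$, and let $\de\in K$ attain it. The same finiteness gives:
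\begin{itemize}
\item[$(*)$] There is no $\ga\in K$ such that, for every $q>\ga$, some $\xi$-ascent of weight less than $v_0$ ends in $(\ga,q]$.
\end{itemize}
Indeed, such a cut $\ga$ would attain the largest of finitely many weights less than $v_0$.

Let $K^*$ be the set of all $\ga\in K$ with $\ga\le\de$ that satisfy the following condition:
\begin{itemize}
\item[(R)] For all $p>\de$ and $q>\ga$ there is $p_1\in(\de,p]$ such that \emph{every} $s\in(\de,p_1]$ starts a path of positive length that runs within $(\xi,p]$ and ends in $(\ga,q]$.
\end{itemize}

\begin{claim}\label{derivclaim}
If $\ga=\de$ or $\ga\in K^*$, then $\ga'\in K^*$.
\end{claim}
\begin{proof}[Proof of Claim \ref{derivclaim}]
We have $\ga'\in K$, so $\ga'\ge\xi$. Let $p>\de$ and $q>\ga'$ be arbitrary. Let $q_1>\ga$ be the bound that Lemma \ref{derivlem} provides for $q$. As $\ga\le\de<p$, we may take $q_1\le p$.

There is $p_1\in(\de,p]$ such that every $s\in(\de,p_1]$ starts a path within $(\xi,p]$ that ends in $(\ga,q_1]$. For $\ga\in K^*$ this holds by (R). For $\ga=\de$ take $p_1:=q_1$ and paths of length $0$. Appending the paths from Lemma \ref{derivlem}, we obtain:
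\begin{itemize}
\item[$(\dagger)$] Every $s\in(\de,p_1]$ starts a path of positive length that ends in $(\ga',q]$ and whose earlier terms lie in $(\xi,p]$.
\end{itemize}

Suppose that $\ga'>\de$, and fix $p$ with $\de<p<\ga'$. For any $q>\ga'$, take a $\xi$-ascent of weight at most $v_0$ that ends in $(\de,p_1]$, and prolong it by $(\dagger)$. The new last term is greater than $p$, while all earlier terms are at most $p$. So we obtain a $\xi$-ascent that ends in $(\ga',q]$. By part 1 of Lemma \ref{weightlem} its weight is less than $v_0$. This contradicts $(*)$.

Hence $\ga'\le\de$. In checking (R) for $\ga'$ we may therefore assume that $q\le p$, and then (R) is $(\dagger)$.
\end{proof}

In particular $\de'\in K^*$, so $K^*$ is nonempty. Next, let $\ga$ be the infimum of a sequence of cuts $\ga_i\in K^*$. Then $\ga\in K$ and $\ga\le\de$. Any $q>\ga$ is greater than some $\ga_i$, and $(\ga_i,q]\subseteq(\ga,q]$. So $\ga$ inherits (R). Thus $K^*$ is closed, and it remains to prove the following claim.

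\begin{claim}\label{noreturnclaim}
We have $\de\notin K^*$.
\end{claim}
\begin{proof}[Proof of Claim \ref{noreturnclaim}]
Assume that $\de\in K^*$. Let $p>\de$ be arbitrary, and let $p_1$ be given by (R) for $\ga=\de$ and $q=p$. Take a $\xi$-ascent $\pi$ of weight at most $v_0$ that ends in a term $\rho\in(\de,p_1]$.

Prolong $\pi$ by the path that (R) provides for $\rho$. If no term greater than $\rho$ has appeared, then the new last term lies in $(\de,\rho]\subseteq(\de,p_1]$, and we can prolong again. Terms become shorter along a path, so a term greater than $\rho$ eventually appears. Stop at the first such term. It lies in $(\de,p]$, and the resulting path is a $\xi$-ascent that properly extends $\pi$. Its weight is less than $v_0$. As $p$ was arbitrary, this contradicts $(*)$.
\end{proof}

All members of $K^*$ are at most $\de$ by definition. Hence $K^*$ lies below $\de$.
\end{proof}

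\begin{rmk}
For a single system $\T_n$ the proof is shorter. An ascent with $r$ records can be given the weight $n-r$, by Lemma \ref{recordlem}. Levels and Lemma \ref{climblem} are needed only for the combined system.
\end{rmk}

\section{Isominimal closed sets}

\begin{defi}
A closed set $K$ is \emph{isominimal} if it lies below every term that some closed subset of $K$ lies below.
\end{defi}

\begin{theo}\label{existtheo}
If $\T$ has a cut, then there is an isominimal closed set.
\end{theo}
\begin{proof}
Enumerate $\T$ as $s_0,s_1,\ldots$. Let $K_0$ be a closed set, for example the set of all cuts. Given $K_j$, choose a closed set $L_j\subseteq K_j$ that lies below $s_j$ if there is one, and put $L_j:=K_j$ otherwise. By Theorem \ref{lowertheo} choose $\de_j\in L_j$ and a closed set $K_{j+1}\subseteq L_j$ that lies below $\de_j$.

The sequence $(\de_j)$ is decreasing. For each $j$, its infimum equals $\inf_{i\ge j}\de_i$ and hence belongs to $K_j$. So $K_\omega:=\bigcap_jK_j$ is nonempty, and therefore closed. Suppose that a closed subset of $K_\omega$ lies below $s_j$. It is a subset of $K_j$, so $L_j$ lies below $s_j$, and so does $K_\omega\subseteq L_j$.
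\end{proof}

\begin{theo}\label{nonetheo}
No closed set is isominimal.
\end{theo}
\begin{proof}
Let $K$ be closed. Apply Theorem \ref{lowertheo} twice. This gives $\de\in K$ and a closed set $K^*\subseteq K$ below $\de$, and then $\de^*\in K^*$ and a closed set $K^{**}\subseteq K^*$ below $\de^*$. Choose a term $s$ with $\de^*<s<\de$. Then $K^{**}$ lies below $s$, but $K$ does not.
\end{proof}

Theorems \ref{existtheo} and \ref{nonetheo} together show that $\T$ has no cuts. This is our main result.

\begin{cor}\label{maincor}
The combined system $\T$ is well-ordered, and so is $\T_n$ for every $n\ge1$.\qed
\end{cor}

We now measure the strength of the proof. A countable coded $\omega$-model $M$ is a \emph{$\beta_2$-model} if every $\Sigma^1_2$ sentence with parameters from $M$ holds in $M$ exactly when it is true. We use two standard facts from \cite{S}:
\begin{itemize}
\item $\PCA1$ proves the $\Sigma^1_1$ axiom of choice (Theorem V.8.3);
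\item $\PCA2$ proves that a countable coded $\beta_2$-model exists (Theorems VII.6.9 and VII.7.4).
\end{itemize}

\begin{theo}\label{formaltheo}
The theory $\PCA1$ proves: if there is a countable coded $\beta_2$-model, then $\T$ is well-ordered.
\end{theo}
\begin{proof}
The set $\T$ is $\Sigma^0_1$ and its ordering is primitive recursive. The derivative of a cut is arithmetical in that cut. Section \ref{prelimsec} and Lemma \ref{derivlem} use only arithmetical comprehension and induction.

We consider only sets of cuts that have a $\Pi^0_3$ definition with set parameters. A \emph{code} for such a set is a parameter for a fixed universal $\Pi^0_3$ formula. The set of all cuts has a code, and so does the intersection of a sequence of coded sets. If $K$ has a code, then so does the set $K^*$ of Theorem \ref{lowertheo}. Indeed, condition (R) has the form $\forall p,q\,\exists p_1\,\forall s$, followed by a search through the finitely many paths from $s$.

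For coded sets, inclusion and lying below a given term or cut are $\Pi^1_1$ properties. Closedness is the conjunction of a $\Sigma^1_1$ property, namely nonemptiness, and a $\Pi^1_1$ property.

Theorem \ref{lowertheo} is provable in $\PCA1$ for coded sets. The cut $\xi=\bigcup K$ exists by $\Sigma^1_1$-comprehension. By $\Sigma^1_1$-choice it is the infimum of a sequence from $K$, and so it belongs to $K$. The set of attained values exists by $\Sigma^1_1$-comprehension, and hence has a least element. The rest of the proof is arithmetical in the sets already chosen. Consequently Theorem \ref{nonetheo} is provable as well, with isominimality referring to coded subsets.

It remains to carry out Theorem \ref{existtheo}. Let $M$ be a countable coded $\beta_2$-model, and assume that $\T$ has a cut. The following statements are $\Sigma^1_2$, where $K$ and $L$ have codes in $M$:
\begin{enumerate}
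\item there is a coded closed set;
\item $K$ has a coded closed subset that lies below the term $s$;
\item there are $\de\in L$ and a coded closed subset of $L$ that lies below $\de$.
\end{enumerate}
Whenever one of them is true, it has witnesses in $M$. These are true witnesses, because $\Sigma^1_1$ and $\Pi^1_1$ formulas are absolute for $M$.

We can therefore choose $K_j$, $L_j$ and $\de_j$ in $M$, always taking the witness of least index in the enumeration of $M$. The relevant relations between indices exist as sets by $\Pi^1_1$-comprehension. So the recursion can be performed, and $K_\omega$ has a code. As before, $K_\omega$ is closed.

Suppose that a coded closed subset of $K_\omega$ lies below $s_j$. Then statement 2 is true for $K_j$ and $s_j$, so it has a witness in $M$. Hence $L_j$ lies below $s_j$, and so does $K_\omega$. Thus $K_\omega$ is isominimal, contrary to Theorem \ref{nonetheo}.
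\end{proof}

\begin{cor}\label{strengthcor}
The theory $\PCA2$ proves that $\T$ is well-ordered. Hence the order type of $\T$ is less than the proof-theoretic ordinal of $\PCA2$. Peano arithmetic with transfinite induction along $\T$ does not prove the consistency of $\PCA2$, let alone that of second order arithmetic.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{formaltheo}. An enumeration of $\T$ turns it into a recursive ordering. This ordering, even with a greatest element added, is provably well-founded in $\PCA2$, which gives the second assertion. Finally, $\PCA2$ proves every arithmetical instance of transfinite induction along $\T$. So the third assertion follows from G\"odel's second incompleteness theorem.
\end{proof}

The base theory of Theorem \ref{formaltheo} does not suffice on its own. Lower bounds of this kind, and larger ones, are suggested by the examples in \cite{T}. We include a proof for completeness and claim no novelty for it.

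\begin{prop}\label{lowerprop}
The theory $\PCA1$ does not prove that $\T_2$ is well-ordered.
\end{prop}
\begin{proof}
Let $\OT_N$ consist of the terms of Buchholz's system \cite{Bu} in which only indices less than $N<\omega$ occur. Such a term is a weakly decreasing, possibly empty, sequence of principal terms $D_\nu a$. Sequences are compared lexicographically, and principal terms are compared by the pairs $(\nu,a)$. If $D_\nu a\in\OT_N$, then $b<a$ for every occurrence of $D_\mu b$ in $a$ that does not lie within an occurrence of a principal term of index less than $\nu$.

Every proper initial segment of the notations below $\psi_0(\Om_\omega)$ is contained in some $\OT_N$. Since $\psi_0(\Om_\omega)$ is the ordinal of $\PCA1$, see \cite{BS}, this theory does not prove that all $\OT_N$ are well-founded. It therefore suffices to embed $\OT_N$ into $\T_2$, uniformly in $N$.

Write $\Om^\nu$ for a list of $\nu$ copies of $\Om$. For sequences and principal terms, respectively, define
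\[(a_1,\ldots,a_k)^+:=\langle0;\Om^N,a_1^\circ,\ldots,a_k^\circ\rangle,
\qquad(D_\nu a)^\circ:=\langle0;\Om^\nu,a^+\rangle.\]
All values are less than $\Om$. By induction, both maps preserve the order and produce weakly decreasing argument lists. Every value of $\circ$ is less than $\langle0;\Om^N\rangle$.

It remains to check clause 3 of Definition \ref{tndefi}. Note that being $k$-built from below implies being $(k+1)$-built from below. An argument $\Om$ is $1$-built from below. An argument $a_j^\circ$ is less than the prefix that it ends, so it is $0$-built from below.

Finally, consider the argument $a^+$ of $c:=(D_\nu a)^\circ$. An occurrence in $a^+$ of a term greater than $a^+$ is either $\Om$, or a prefix of $b^+$ for an occurrence of $D_\mu b$ in $a$ with $b>a$. In the second case it lies within $(D_\kappa d)^\circ$ for some $\kappa<\nu$, and this term is less than $c$. In both cases it lies within a term that is $1$-built from below from ${<}c$. So $a^+$ is $2$-built from below from ${<}c$.
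\end{proof}

\section{Conclusion}

We have shown that Taranovsky's main system is a genuine system of ordinal notations, at every finite order and in its combined form. Its well-foundedness is unprovable in $\PCA1$, whose ordinal is characterized in \cite{W} by pure patterns of order $2$. It becomes provable once a single $\beta_2$-model is available. The system therefore does not reach the ordinal of $\PCA2$, and cannot serve for an ordinal analysis of second order arithmetic.

Apart from the finiteness of terms, Theorem \ref{lowertheo} uses only the weights of Lemma \ref{weightlem} and the derivatives of Lemma \ref{derivlem}. It thus applies to any countable term ordering for which these two lemmas hold. We have not determined the exact order type of $\T_n$ for $n\ge2$, or of $\T$. We also leave open whether the more liberal normal form conditions considered in \cite{T} admit suitable weights.

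\begin{thebibliography}{9}
\bibitem{Bi} G. D. Birkhoff, \emph{Dynamical Systems}, American Mathematical Society, 1927.
\bibitem{Bu} W. Buchholz, A new system of proof-theoretic ordinal functions, \emph{Ann. Pure Appl. Logic} 32 (1986), 195--207.
\bibitem{BS} W. Buchholz and K. Sch\"utte, \emph{Proof Theory of Impredicative Subsystems of Analysis}, Bibliopolis, 1988.
\bibitem{C01} T. J. Carlson, Elementary patterns of resemblance, \emph{Ann. Pure Appl. Logic} 108 (2001), 19--77.
\bibitem{H} R. Hunter, Well-orderedness of the Bashicu matrix system, arXiv:2307.04606.
\bibitem{NW} C. St. J. A. Nash-Williams, On well-quasi-ordering finite trees, \emph{Proc. Cambridge Philos. Soc.} 59 (1963), 833--835.
\bibitem{S} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{T} D. Taranovsky, Ordinal notation, arXiv:1610.04633.
\bibitem{W} G. Wilken, Pure patterns of order 2, \emph{Ann. Pure Appl. Logic} 169 (2018), 54--82; arXiv:1608.08421.
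\end{thebibliography}

\end{document}
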